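# Reconstructing Deep tanh Networks in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the architecture, weights, and biases of a deep neural network be computed efficiently from its output? For the tanh nonlinearity, Fefferman proved that the output map determines a generic network, and Vlačić and Bölcskei removed the genericity conditions. Both proofs use exact knowledge of the map and yield no efficient algorithm. We show that, at every fixed depth, every regular tanh network with binary parameters of polynomially bounded size can be reconstructed exactly in expected polynomial time. The architecture is arbitrary and unknown, skip connections are allowed, and no genericity or conditioning assumption is made. The algorithm reads polynomially many digits of the output at polynomially many points, fixed in advance on one line segment. Underlying it is an effective null-net theorem: a non-trivial regular network cannot have an output smaller than the exponential of minus a polynomial in its size. The proofs combine a lattice point count for coinciding poles with an analysis of the network along a planar Brownian path.

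## I. Introduction

### A. Background and previous work

The map realized by a tanh network does not change when neurons are relabeled, or when all signs at one neuron are flipped. Sussmann [3] proved that these are the only ambiguities for minimal single-layer networks. Fefferman [2] did the same for deep, fully connected networks satisfying genericity conditions, by studying the singularities of the analytically continued map. Vlačić and Bölcskei [1] obtained the definitive uniqueness theorem, which holds for all regular networks of arbitrary architecture. They reduced it to the *null-net condition*, namely that no non-trivial regular network has zero output. They left aside the problems of working with finitely many samples and of actually constructing the network.

Grohs and Trödler [4] recently showed that $2P+1$ generic exact samples identify a regular tanh network with $P$ parameters. They also proved stability on compact sets of regular parameters, with constants obtained by compactness, and convergence of local methods started near the solution. In the opposite direction, they proved that at a fixed precision the number of samples needed can grow exponentially with the depth [5].

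Reconstruction algorithms for smooth nonlinearities have been developed under structural and conditioning assumptions [6], [7], and as cryptanalytic attacks [8]. For the ReLU there are extraction methods for networks in general position [9]–[11], a worst-case approximation algorithm for one hidden layer [12], and a complete description of functional equivalence [13]. To our knowledge, no polynomial-time algorithm was known that recovers *every* identifiable deep tanh network. Nor was a polynomial bound known on the number of output digits needed to tell two such networks apart. We provide both.

### B. Formalizing the reconstruction question

We use the network model of [1]. A *network* is a directed acyclic graph with $d$ input nodes, carrying the values $y_u=x_1,\dots,x_d$. Every other node $v$ is a *neuron* and computes

$$y_v=\tanh g_v,\qquad g_v=\theta_v+\sum_{u\to v}\omega_{vu}y_u ,$$

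where the sum is nonempty and the weights are nonzero. The *map* of the network is $\lambda_0+\sum_v\lambda_vy_v$, summed over a set of *output neurons* with $\lambda_v\ne0$. The *depth* is the largest number of neurons on a directed path.

The network is *regular* if every neuron is, or leads to, an output neuron, and no two neurons have the same parents and, up to a common sign, the same weights and bias. Two networks are *isomorphic up to sign changes* if they differ only by a relabeling of neurons and by applications of $\tanh(-t)=-\tanh t$.

**Definition 1.** For positive integers $L,d,n,B,M$, let $\mathscr N(L,d,n,B,M)$ be the set of regular networks with $d$ inputs, depth at most $L$, at most $n$ neurons, and all parameters in $2^{-B}\mathbb Z\cap[-M,M]$. We write $N=d+n+B+M$.

## II. Reconstruction from the poles of the output map

### A. Main results

**Theorem 1 (Reconstruction).** *For every $L$ there are a constant $k$ and a randomized algorithm with the following properties. From $d,n,B,M$ it computes, deterministically, at most $N^k$ sampling points on a line segment in $[0,1]^d$. Suppose it is given the values at these points of the map of any network in $\mathscr N(L,d,n,B,M)$, with arbitrary errors of modulus at most $\exp(-N^k)$. Then it returns that network, up to isomorphism and sign changes. It never errs, and its expected number of bit operations is polynomial in $N$.*

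**Theorem 2 (Effective identifiability).** *If two networks in $\mathscr N(L,d,n,B,M)$ are not isomorphic up to sign changes, then their maps differ by at least $10\exp(-N^k)$ at one of these sampling points.*

Vector-valued networks are handled by treating each output separately and merging equal neurons. The logistic nonlinearity is covered as well, since it equals $(1+\tanh(t/2))/2$.

The exponent must depend on the depth. Indeed, $\phi(t)=\tanh t-2\tanh(t/2)$ satisfies $|\phi(t)|\le|t|^3/4$ on $\mathbb R$. Its $L$-fold iterate is thus the map of a regular network with $2L$ neurons, $B=1$, and $M=2$, and is at most $4^{-3^{L-1}}$ on $[0,1]$. Similarly, comparing $\tanh(x+M)$ with the constant $1$ shows that the number of digits must grow at least linearly in $M$.

The exponents produced by our proof are very large, and the precision required far exceeds machine precision. We make no claim about practical efficiency, or about arbitrary real parameters.

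### B. The argument in outline

After restriction to a line, the map $f$ is a function of one complex variable. As in [1], [2], each output neuron $v$ contributes a row of poles along the curve $\operatorname{Re}g_v=0$. There are three obstacles to using these poles.

First, poles of different neurons can cancel. We show that two neurons share few poles, even approximately, unless their arguments are exactly proportional. This uses Jarník's determinant argument for lattice points on curves [14], together with a lower bound for networks of smaller depth.

Second, the poles of one neuron may be shielded from the real axis by singularities of others. We therefore let Brownian motion choose which neuron to look at, in the spirit of the probabilistic approach to value distribution [15]. With high probability, the path makes $|f|$ large before it runs into trouble with any inner neuron, and it does so next to a long row of poles of an output neuron. This yields Theorem 2.

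Third, the algorithm must continue $f$ through a domain that it does not know. We use a single Padé approximant. A potential-theoretic estimate, related to the theory of convergence in capacity [16], shows that it is accurate along the whole Brownian path with probability at least $1/4$. Its accuracy at the end of the path can be certified by estimating a hitting probability.

Once a row of poles is found, a numerical version of Sudan's list decoding method [17] recovers $g_v$ to high accuracy. Since $g_v$ is a network of smaller depth, it can be identified recursively. We subtract the neuron and repeat.

### C. Organization of the remainder of the paper

Section III states the two propositions behind our theorems and collects analytic tools. Section IV treats cancellation of poles. Section V proves the effective null-net theorem, and Section VI presents the algorithm. Theorems 1 and 2 are deduced in Section VII. Proofs of the standard auxiliary results are in the Appendix.

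## III. Forms, calm discs, and analytic tools

Throughout, $L$ is fixed and $H$ is an integer that is sufficiently large in terms of $L$. The letters $C,c$ denote positive absolute constants. We write $\operatorname{poly}(H)$ for a bound $H^{O(1)}$ whose exponent depends only on $L$ and on previously fixed exponents. Discs $D(z,\rho)$ are closed, $t\Delta$ is the concentric dilate of a disc $\Delta$, and $\mathbb D=D(0,1)$.

### A. Forms and calm discs

Until Section VII there is a single input $x$. Let $\mathcal F_0$ be the real span of $1$ and $x$. Let $\mathcal F_\ell$ be the real vector space spanned by $1$, $x$, and the symbols $\tanh g$ for $g\in\mathcal F_{\ell-1}\setminus\mathbb R$, subject only to $\tanh(-g)=-\tanh g$. We call the elements *forms*. Each can be written as

$$f=\lambda_0+\lambda_1x+\sum_v\lambda_v\tanh g_v ,$$

with $\lambda_v\neq0$ and the $g_v$ distinct up to sign. These $v$ are the *output neurons* of $f$. The *neurons* of $f$ are its output neurons and, recursively, the neurons of the $g_v$. We write $\lambda_f(g)$ for the coefficient of $\tanh g$ in $f$.

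Equality and constancy of forms are meant formally. By induction on depth, forms with $\lambda_1=0$ correspond bijectively to regular one-input networks up to isomorphism and sign changes.

**Definition 2.** A form has *complexity at most $S$* if it has at most $S$ neurons and all its parameters lie in $2^{-S}\mathbb Z\cap[-2^S,2^S]$. Such a form is *$S$-calm* on a disc $\Delta$ if $\Delta$ has radius at least $e^{-S}$ and, on $\Delta$,

$$|x|\le e^S,\qquad |g_v|\le S,\qquad|\tanh g_v|\le e^S\quad\text{for all its neurons }v .$$

An $S$-calm form is holomorphic and bounded by $e^{3S}$ on $\Delta$. It is important for our inductions that $\Delta$ may lie anywhere in the complex plane.

**Proposition 1 (Effective null-net theorem).** *If $f\in\mathcal F_L$ is non-constant and $H$-calm on $\Delta$, then $\max_\Delta|f-w|\ge e^{-\operatorname{poly}(H)}$ for all $w\in\mathbb C$.*

**Proposition 2.** *There are a constant $e_L$ and a randomized algorithm with the following property. Suppose $f\in\mathcal F_L$ is $H$-calm on $\Delta$. Given $H$, $\Delta$, and a polynomial $p$ with $|p-f|\le\exp(-H^{e_L})$ on $\Delta$, the algorithm returns $f$ with probability at least $2/3$. Its running time is polynomial in $H$ and the length of its input.*

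For $L=0$ both statements are immediate, the second by rounding. In Sections IV–VI we assume them for $L-1$ and prove them for $L$.

### B. Three standard lemmas

A nonvanishing function $h$ is *steady* on a set if $|h(\zeta)/h(\zeta')-1|\le1/10$ for all $\zeta,\zeta'$ in the set. A function $g$ is *straight* on a disc if $g'$ is steady there; it is then injective. Its *slope* on $D(z,\rho)$ is $\rho|g'(z)|$.

**Lemma 1.** *Let $h$ be holomorphic on $2\mathbb D$, with $|h|\le e^T$ and $\max_{\mathbb D}|h|\ge e^{-T}$, where $T\geq1$.*

(a) *There is a set $Z$ of at most $CT$ points such that $|h|\ge(\delta/2)^{CT}$ on $\frac32\mathbb D$, where $\delta=\min\{1,\operatorname{dist}(\cdot,Z)\}$.*

(b) *For every $\kappa\ge1$, the disc $\mathbb D$ is covered by at most $CT$ "exceptional" discs of radius $e^{-\kappa}$ and at most $C\kappa T^3$ discs $\Delta$ of radius at least $ce^{-\kappa}/T$. Each $\Delta$ satisfies $300\Delta\subset2\mathbb D$, and on $300\Delta$ the function $h$ is steady and $|h|\ge e^{-C\kappa T}$. The same holds for $j$ functions simultaneously, with $jT$ in place of $T$.*

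**Lemma 2.** *Let $h$ be holomorphic and bounded by $M_0$ on $10\mathbb D$. Take $K$ points of $\mathbb D$ at mutual distances at least $\delta\in(0,1]$, and values of $h$ at these points with errors at most $\varepsilon$. On $2\mathbb D$, the polynomial interpolating these values differs from $h$ by at most*

$$K\varepsilon(3/\delta)^K+2M_03^{-K}.$$

*In particular, this bounds $|h|$ on $2\mathbb D$ if $|h|\le\varepsilon$ at the points.*

Let $\mathbf B_t$ be planar Brownian motion started at $0$, and let $U\ni0$ be a bounded open set. We write $\mathbb P_U(K)$ for the probability of hitting $K$ before leaving $U$. We write $G_U$ for the Green function of the component containing $0$, with pole at $0$ and extended by zero. Recall that $G_U/\pi$ is the density of the expected occupation measure up to the exit time [18].

**Lemma 3.** *Suppose $U\subset D(0,e^h)$ with $h\geq0$, and let $\Delta=D(z,s)$.*

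(a) *$G_U(\zeta)\le\log(e^h/|\zeta|)$ on $U$.*

(b) *If $2\Delta\subset \overline U$ and its interior lies in $U$, then $G_U\ge\mathbb P_U(\Delta)/5$ on $\Delta$.*

(c) *If $t>1$ and $0\notin t\Delta$, the mean of $G_U$ over $\partial(t\Delta)$ is at least $\mathbb P_U(\Delta)\log t$.*

(d) *If $z\in U$ and $|z|>s$, then $\mathbb P_U(\Delta)\ge G_U(z)/\log(2e^h/s)$. If $|z|\ge1/2$ and $s\le1/4$, then $\mathbb P_U(\Delta)\le(h+2)/\log(1/s)$.*

## IV. Cancellation of poles

Let $\Lambda=i\pi(\mathbb Z+\frac12)$ be the set of poles of $\tanh$. A *lattice point of $g$* is a point $z$ with $g(z)\in\Lambda$.

**Lemma 4.** *There is a $\gamma=\gamma(L)$ with the following property for all large $S$ and all $T\ge S^\gamma$. Let $f\in\mathcal F_L$ have complexity at most $S$, let $g\in\mathcal F_{L-1}$, and let $2\le R\le2^S$. Suppose that, on $10\Delta$, the form $g$ is straight, and $g$ and all $g_v$, for $v$ an output neuron of $f$, are $S$-calm and bounded by $R$.*

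*Then all but $TR^{2/3}$ lattice points $z\in5\Delta$ of $g$ are **clean**, meaning that each output neuron $v$ satisfies one of the following:*

1. *$\operatorname{dist}(g_v(z),\Lambda)\ge e^{-T/10}$;*
2. *$g_v(z)\in\Lambda$ and $g_v=\alpha_vg$ for some $\alpha_v\in\mathbb Q$.*

*At a clean point, let $\varrho(z)=\sum\lambda_v/\alpha_v$, summed over the neurons of the second kind. Then $\varrho(z)=0$ or $e^{-T}\le|\varrho(z)|\le e^T$, and*

$$\left|f(\zeta)-\frac{\varrho(z)}{g(\zeta)-g(z)}\right|\le e^T\qquad\text{for }0<|\zeta-z|\le e^{-T}\operatorname{rad}\Delta .\tag{1}$$

*Proof.* Rescale so that $\Delta=\mathbb D$, and put $\eta=e^{-T/10}$. Fix $v$, and call a lattice point $z$ of $g$ *close* if $\operatorname{dist}(g_v(z),\Lambda)<\eta$. At such a point write

$$g(z)=i\pi(l+\tfrac12),\qquad g_v(z)=i\pi(l'+\tfrac12)+O(\eta),\qquad l,l'\in\mathbb Z .$$

As $g$ is straight and $\Lambda$ lies on a line, the lattice points in $5\mathbb D$ split into $CR^{2/3}$ groups of diameter at most $cR^{-2/3}$. Distinct lattice points are at least $2/R$ apart.

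Take three close points $z_1,z_2,z_3$ in one group. The determinant with rows $(1,g(z_i),g_v(z_i))$ is the Vandermonde determinant of the $z_i$ times a $2\times2$ determinant of divided differences. By Cauchy's estimates it has modulus at most $CR^2(cR^{-2/3})^3\le1$. The integer determinant with rows $(1,l_i,l_i')$ therefore vanishes.

Thus, if a group has two or more close points, their pairs $(l,l')$ are collinear. There are then integers $a$ and $b\ne0$ of modulus at most $2R$, and a $w\in\mathbb C$ with $|w|\le CR^2$, such that

$$|ag-bg_v-w|\le2R\eta\quad\text{at all close points of the group.}$$

Suppose the form $ag-bg_v$ is non-constant. It is $4S$-calm on $5\mathbb D$, so Proposition 1 for depth $L-1$ and Lemma 1(a) apply to $ag-bg_v-w$. If $\gamma$ is large, they show that the close points lie within $1/(2R)$ of a set of $\operatorname{poly}(S)$ points. Hence the group has at most $\operatorname{poly}(S)$ close points.

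Suppose instead that the form is constant. Then $g_v=(a/b)g+\beta$ with $\beta\in(2^Sb)^{-1}\mathbb Z$. At a close point, taking real parts gives $|\beta|<\eta$, so $\beta=0$. Comparing denominators then gives $g_v(z)\in\Lambda$, so alternative 2 holds.

Summing over the groups and over $v$ proves the count.

For $|\zeta-z|\le e^{-T}$, each $g_v$ changes by at most $CRe^{-T}\le\eta/2$. Neurons of the first kind are therefore $O(1/\eta)$. Neurons of the second kind equal $1/(\alpha_v(g(\zeta)-g(z)))+O(1)$. This gives (1). Finally, $\varrho(z)$ is a sum of at most $S$ fractions with numerators and denominators at most $2^{4S}$. ∎

Proportional neurons can cancel many poles, as $\tanh g$ and $\tanh3g$ do. To deal with this, suppose all parameters of $f$ and $g$ lie in $2^{-H}\mathbb Z$, and those of $g$ have modulus at most $4^H$. Let $\operatorname{ct}(g)$ be the greatest common divisor of the coefficients of $2^Hg$. We call $i\pi\mu/2\in\Lambda$, and any point at which $g$ takes this value, *primitive for $g$* if $\mu$ is coprime to $\operatorname{ct}(g)$.

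**Lemma 5.** *Any $H^3$ consecutive points of $\Lambda$ include a primitive one. At a clean primitive lattice point,*

$$\varrho(z)=\varrho_f(g):=\sum_{j\ge1\text{ odd}}\lambda_f(jg)/j .$$

*Proof.* By Iwaniec's theorem [19], if an integer has at most $\omega$ distinct prime factors, $\omega\ge2$, then any $C(\omega\log\omega)^2$ consecutive integers include one coprime to it. Apply this to $2\operatorname{ct}(g)\le2^{3H+1}$.

Next, suppose $g_v=(p/q)g$ in lowest terms, with $q>0$. Then $q$ divides $\operatorname{ct}(g)$. If also $g_v(z)\in\Lambda$, then $q$ divides $\mu$. Hence $q=1$, and $p$ is odd. Conversely, every neuron with $g_v=\pm jg$ and $j$ odd is of the second kind. ∎

We call $g$ *maximal in $f$* if $\lambda_f(g)\ne0$ and $\lambda_f(jg)=0$ for all odd $j\ge3$. In that case $\varrho_f(g)=\lambda_f(g)$. Every output neuron has an odd multiple of its argument that is maximal.

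## V. Brownian motion and the effective null-net theorem

Let $f\in\mathcal F_L$ be $H$-calm on a disc and have at least one neuron. Choose an affine coordinate $\zeta$ in which this disc is $4\mathbb D$. The change of coordinate distorts lengths by a factor $e^{O(H)}$. Calmness always refers to the variable $x$.

### A. The network along a Brownian path

**Proposition 3.** *There are powers $S$ and $T\ge(4S)^\gamma$ of $H$, with exponents depending only on $L$, such that the following holds. Let $A\ge T^{1000}$ be a fixed power of $H$, and put $R=A^{1.01}$. Then there are families $\mathcal B$ and $\mathcal C$ of discs, whose doubles lie in $D(0,2e^{4H})$, with these properties.*

(i) *The family $\mathcal B$ has at most $S$ discs, each of radius at least $e^{-S}$. For $\Delta\in\mathcal B$ and every output neuron $v$, on $100\Delta$ the form $g_v$ is $S$-calm and straight, $|g_v|\le400R$, and $|g_v'|\ge e^{-S}$.*

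(ii) *The family $\mathcal C$ has $\operatorname{poly}(H)$ discs and contains $\mathbb D$. For $\Delta\in\mathcal C$, the function $f$ is holomorphic and bounded by $e^{\operatorname{poly}(H)}$ on $2\Delta$. If $|f|\ge e^A$ somewhere on $\Delta$, then $|f|\ge e^A/2$ on $2\Delta$.*

(iii) *Call a lattice point $z\in5\Delta$ of $g_v$, where $\Delta\in\mathcal B$ and $v$ is an output neuron, **poor** if it is not clean or if $g_v$ has slope less than $A^{0.98}$ on $\Delta$. With probability at least $1-H^{-2}$, the path $\mathbf B$ reaches a point where $|f|=e^A$, and up to and including the first such time*

- *it stays in $\{|\zeta|<e^{4H}\}$, in $\bigcup\mathcal C$, and in $\mathbb D\cup\bigcup\mathcal B$;*
- *it stays at distance more than $e^{-A/10}$ from all poor points.*

*Proof.* Give a neuron the *level* $L+1-j$, where $j$ is the largest number of neurons on a directed path starting at it. The neurons of $g_v$ have lower level than $v$. A neuron of level $\ell<L$ is an output neuron of $g_w$ for some $w$ of level $\ell+1$. A neuron of level $L$ is an output neuron of $f$. Low levels may be empty.

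**Step 1: construction of the discs.** We choose successively powers $S_\ell$ and $T_\ell\ge\max\{H^{10},(4S_\ell)^\gamma\}$ of $H$. We put $R_\ell=T_\ell^{1000}$ for $\ell<L$, and $R_L=R$. The choice of $S_\ell$ will depend on $R_{\ell-1}$ but not on $R_\ell$.

We construct closed sets $X_\ell$ and the open sets

$$V_0=\{|\zeta|<e^{4H}\},\qquad V_\ell=\{\zeta\in V_{\ell-1}\setminus X_\ell:\ |g_v(\zeta)|<R_\ell\text{ for all }v\text{ of level }\ell\}.$$

We also construct a family $\mathcal B_\ell$ of at most $S_\ell$ discs of radius at least $e^{-S_\ell}$, which together with $\mathbb D$ covers $V_\ell$. For $\Delta\in\mathcal B_\ell$ and $v$ of level at most $\ell$, we will have

$$g_v\text{ is }S_\ell\text{-calm and straight},\quad|g_v|\le400R_\ell,\quad|g_v'|\ge e^{-S_\ell}\qquad\text{on }100\Delta.\tag{2}$$

Start with $\mathcal B_0=\{\overline{V_0}\}$. To pass from $\mathcal B_{\ell-1}$ to $\mathcal B_\ell$, perform three operations.

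First, subdivide each disc by applying Lemma 1(b) to the functions $\cosh g_v$ with $v$ of level $\ell-1$. The required upper and lower bounds follow from (2). On the 300-fold dilates of the new discs, every $g_u$ with $u$ of level $\ell$ is $\operatorname{poly}(H)$-calm.

Second, Proposition 1 for depth $L-1$ gives $\max|g_u'|\ge e^{-\operatorname{poly}(H)}$ on each new disc. Subdivide again, applying Lemma 1(b) to these $g_u'$. Now the $g_u$ are straight on the 300-fold dilates.

Let $X_\ell$ be the union of the exceptional discs from both subdivisions, minus the interior of $\mathbb D$. In each subdivision the number of exceptional discs is bounded independently of the $\kappa$ used in it. By Lemma 3(d), we can therefore choose each $\kappa=\operatorname{poly}(H)$ so that $\mathbb P_{V_0}(X_\ell)\le H^{-3}$.

Third, discard the discs that miss $V_\ell$. In each remaining disc $\Delta$ choose $\zeta_1\in V_\ell\cap\Delta$. Replace $\Delta$ by the disc with center $\zeta_1$ and radius

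$$\min\Big\{2\operatorname{rad}\Delta,\ 3R_\ell\big/\max_u|g_u'(\zeta_1)|\Big\},$$

where $u$ ranges over level $\ell$ and the second term is omitted if that level is empty. By straightness, the new disc contains $V_\ell\cap\Delta$, and $|g_u|\le400R_\ell$ on its 100-fold dilate. This gives (2) for a suitable $S_\ell$.

Set $\mathcal B=\mathcal B_L$, $S=S_L$, and $T=T_L$. To obtain $\mathcal C$, subdivide the discs of $\mathcal B$ using $\cosh g_v$ for $v$ of level $L$. Subdivide once more, using $f$, those discs on which $\max|f|\ge1$, and add $\mathbb D$. Define $X_{L+1}$ from the exceptional discs as before, again with $\mathbb P_{V_0}(X_{L+1})\le H^{-3}$. Statements (i) and (ii) now hold.

Let $\tau$ be the exit time from

$$V=\{\zeta\in V_L\setminus X_{L+1}:|f(\zeta)|<e^A\}.$$

Some neuron has an affine argument, with coefficient of $x$ at least $2^{-H}$ in modulus. Its bound keeps $\overline V$ away from $\partial V_0$. Hence $\mathbf B_\tau$ lies in some $X_\ell$, or $|f(\mathbf B_\tau)|=e^A$, or $|g_u(\mathbf B_\tau)|=R_\ell$ for some $u$ of level $\ell$. We show that the last case is unlikely.

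**Step 2: the time spent near a row of poles.** Fix $u$ of level $\ell$. If $\ell<L$, let $F=g_w$, where $w$ has level $\ell+1$ and is fed by $u$, and let $\Theta=R_{\ell+1}$. If $\ell=L$, let $F=f$ and $\Theta=e^A$. In both cases $|F|<\Theta$ on $V$.

Let $g$ be the odd multiple of $g_u$ that is maximal in $F$. It belongs to a neuron of level at most $\ell$, so $|g_u|\le|g|\le R_\ell$ on $V$. We claim that

$$Y:=\mathbb E\int_0^\tau\mathbf 1_{\{|\operatorname{Re}g(\mathbf B_t)|\le1\}}|g'(\mathbf B_t)|^2\,dt\ \le\ T_\ell^3\big(R_\ell^{2/3}+\log\Theta\big).\tag{3}$$

Put $J=H^3$, and apply Lemma 4 to $F$ and $g$ on the discs of $\mathcal B_\ell$. Call a point $\zeta$ with $|\operatorname{Re}g(\zeta)|\le1$ *dangerous* if it lies in some $\Delta\in\mathcal B_\ell$ such that

- $g$ has slope at least $100J$ on $\Delta$, and
- all lattice points $z\in5\Delta$ of $g$ with $|g(z)-g(\zeta)|<5J$ are clean.

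For dangerous $\zeta$, let $D_\zeta=D(\zeta,20J/|g'(\zeta)|)\subset2\Delta$. By Lemma 5, the disc $\frac12D_\zeta$ contains a clean primitive lattice point $z$, and $|\varrho(z)|\ge2^{-H}$. By (1), we have $|F|\ge\Theta$ on the punctured disc about $z$ of radius $e^{-3T_\ell}\Theta^{-1}\operatorname{rad}\Delta$.

By Lemma 3(d), a path started at $\zeta$ thus leaves $V$ before leaving $D_\zeta$ with probability at least $c/(T_\ell+\log\Theta)$. Its passage through $D_\zeta$ contributes at most $CJ^2$ to the integral in expectation. Apply the strong Markov property at the first dangerous point, then at the first dangerous point after leaving $D_\zeta$, and so on. It follows that dangerous points contribute at most $CJ^2(T_\ell+\log\Theta)$ to $Y$.

The other points contribute $\pi^{-1}\int G_V|g'|^2$, integrated over their set with respect to area. The part in $\mathbb D$ is at most $CH^3$. Outside $\mathbb D$ we have $G_V\le4H$. There, each such point lies in a disc of slope less than $100J$, or has $g$-value within $5J$ of that of an unclean point. Each disc $\Delta\in\mathcal B_\ell$ therefore contributes at most $CHJ^2T_\ell R_\ell^{2/3}$. Adding up gives (3).

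**Step 3: conclusion.** Apply Itô's formula to $\varphi(\operatorname{Re}g(\mathbf B_t))$, where $\varphi(t)=t^2/2$ for $|t|\le1$ and $\varphi(t)=|t|-1/2$ otherwise. This gives

$$\mathbb E|\operatorname{Re}g(\mathbf B_\tau)|\le H+1+Y .$$

Since $\operatorname{Re}g^2$ is bounded and harmonic on $V$,

$$\mathbb E|g(\mathbf B_\tau)|^2\le2\,\mathbb E\big(\operatorname{Re}g(\mathbf B_\tau)\big)^2+|g(0)|^2\le2R_\ell(H+1+Y)+H^2 .$$

The probability that $|g_u(\mathbf B_\tau)|=R_\ell$ is therefore at most $CT_\ell^3(R_\ell^{2/3}+\log\Theta)/R_\ell$. This is at most $CT_\ell^{-7}$. Here we use $\log\Theta\le H$ when $\ell<L$, and $\log\Theta=A$ and $R=A^{1.01}\ge AT^{10}$ when $\ell=L$.

Finally, there are at most $CSH(A^{0.98}+TR^{2/3})\le A^{0.99}$ poor points, all outside $4\mathbb D$. By Lemma 3(d), the path comes within $e^{-A/10}$ of one of them with probability at most $CHA^{-0.01}$. Adding all the exceptional probabilities proves (iii). ∎

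From now on, $\Omega$ denotes the union of the interiors of the discs $2\Delta$, for $\Delta\in\mathcal C$.

### B. Proof of Proposition 1

The claim is clear if $f$ is affine, or if $|w|>e^{3H}+1$. Otherwise, apply Proposition 3 with $A=T^{1000}$.

Some $\Delta\in\mathcal C$ with $\max_\Delta|f|\ge e^A$ has $\mathbb P_\Omega(\Delta)\ge1/(2|\mathcal C|)$. On $2\Delta$ we have $|f|\ge e^A/2$. Hence $2\Delta$ misses $\mathbb D$, and $|f-w|\ge1$ on $2\Delta$. By Lemma 3(c), there is a $\zeta\in\frac32\Delta$ with $G_\Omega(\zeta)\ge1/\operatorname{poly}(H)$.

Suppose that $|f-w|\le e^{-K}$ on $\mathbb D$, with $K>0$. Since $G_\Omega\le5H$ on $\partial\mathbb D$, the maximum principle gives

$$\log|f-w|\le\operatorname{poly}(H)-K\,G_\Omega/(5H)\qquad\text{on }\Omega\setminus\mathbb D.$$

Evaluating at $\zeta$ yields $K\le\operatorname{poly}(H)$. ∎

## VI. The reconstruction algorithm

We now prove Proposition 2, keeping the notation of Section V. Fix a power $A\ge T^{1000}$ of $H$ such that $(2S)^{e_{L-1}}\le A^{0.3}$. Then let $m$ be a sufficiently large power of $A$, and choose $e_L$ with $H^{e_L}\ge2m^2$. The input gives us the Taylor coefficients of $f$ at $\zeta=0$, up to order $2m$, with errors at most $e^{-m^2}$.

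We first round the two lowest coefficients to obtain an affine form. If $f$ is affine, this form is $f$. If not, Proposition 1 allows us to detect this by comparing the form with the Taylor polynomial on $\mathbb D$.

Assume, then, that $f$ has a neuron. We describe one *round*, which finds an output neuron and its coefficient with probability $1-O(H^{-2})$. Routine numerical subroutines are discussed in Appendix C.

### A. A Padé approximant

Let $\tilde f$ be $f$ plus the polynomial of degree at most $2m$ that makes its first Taylor coefficients equal to the computed ones. Then $|\tilde f-f|\le e^{-m}$ on $D(0,e^{5H})$.

By linear algebra, find polynomials $P_0$ and $Q_0\ne0$ of degree at most $m$ with $Q_0\tilde f-P_0=O(\zeta^{2m+1})$. Write $r=P_0/Q_0=P/Q$ in lowest terms, and let $m'$ be its degree. Then $Q(0)\ne0$, and $\tilde f-r$ vanishes at $0$ to order at least $n_0=m+m'+1$.

Let $\vartheta$ be a power of two in $(e^A/32,e^A/16]$, and put

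$$W_t=\{\zeta:|r(\zeta)|<t\vartheta,\ |\zeta|<te^{4H}\},\qquad t=1,2,4 .$$

Let $U\subset W_4$ be an open set containing $0$, on which $f$ is holomorphic and bounded by $e^{K}$, with $K\ge A$. The maximum principle gives

$$|\tilde f-r|\le\exp(2K-mG_U)\qquad\text{on }U.\tag{4}$$

**Lemma 6.** *Let $\mathcal E$ be the event in Proposition 3(iii).*

(a) *With probability at least $1-2H^{-2}$, the event $\mathcal E$ occurs and the path leaves $W_4$ before $|f|$ reaches $e^A$.*

(b) *There is an open set $\Omega_*\ni0$ on which $f$ is holomorphic and bounded by $e^{\operatorname{poly}(H)}$, with an exponent independent of $m$, such that the path leaves $W_4$ before $\Omega_*$ with probability at least $1-A^{-5}$.*

(c) *With probability at least $1/4$, the event $\mathcal E$ occurs and $|f-r|\le1$ along the path until $|f|$ reaches $e^A$.*

*Proof.* Let $e^K$ bound $|f|$ on $\Omega$, with $A\le K=\operatorname{poly}(H)$.

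(a) Put $U=\Omega\cap W_4$, and let $\Delta\in\mathcal C$ satisfy $\max_\Delta|f|\ge e^A$. Then $|\tilde f-r|\ge1$ on $2\Delta\cap U$. By (4), $G_U\le2K/m$ on $2\Delta$, and so $\mathbb P_U(\Delta)\le3K/m$ by Lemma 3(c). For large $m$, the sum of these probabilities is at most $H^{-2}$.

(b) The form $f$ is also $A^3$-calm. Apply Proposition 3 with $A^3$ in place of $H$, let $\Omega_*$ be the resulting set $\Omega$, and repeat the proof of (a) with the same $r$ and $W_4$. The failure probability is at most $2A^{-6}$.

(c) The function $\frac12\log(|P|^2+|Q|^2)$ is smooth and subharmonic, and its Riesz measure $\nu$ has total mass $m'$. Let $G\nu$ be the Green potential of $\nu$ in $\Omega$. The function

$$u=\log\frac{|Q\tilde f-P|}{\sqrt{|P|^2+|Q|^2}}=\log\frac{|\tilde f-r|}{\sqrt{1+|r|^2}}$$

is at most $K+1$ on $\Omega$. Moreover, $u-G\nu+n_0G_\Omega$ is subharmonic and bounded above. Hence

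$$u\le K+1+G\nu-n_0G_\Omega.\tag{5}$$

Let $E$ be a compact subset of $\{G\nu\ge\frac34n_0G_\Omega\}$ in the component of $\Omega$ containing $0$. Let $\mu$ be its equilibrium measure, whose Green potential $G\mu\le1$ is the probability of hitting $E$ before leaving $\Omega$ [18]. Then

$$\mathbb P_\Omega(E)=\int G_\Omega\,d\mu\le\frac4{3n_0}\int G\nu\,d\mu=\frac4{3n_0}\int G\mu\,d\nu\le\frac{4m'}{3n_0}\le\frac23 .$$

So with probability at least $1/3$, we have $u\le K+1-mG_\Omega/4$ along the path until it leaves $\Omega$.

Except with probability $1/H$, the path meets only discs $\Delta\in\mathcal C$ with $\mathbb P_\Omega(\Delta)\ge1/(H|\mathcal C|)$ before it leaves $\Omega$. On these, $G_\Omega\ge1/\operatorname{poly}(H)$ by Lemma 3(b). For large $m$ we obtain $u\le-2K-5$ along the path, which implies $|f-r|\le1$. ∎

### B. Finding a trusted disc

The path can be simulated by a walk on spheres [20]. The following lemma is proved in Appendix B.

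**Lemma 7.** *Given $r$ and $\varepsilon>0$, each of the following can be done in time polynomial in the input length and $1/\varepsilon$.*

(a) *Sample $\mathbf B_{\tilde\tau}$ to a prescribed polynomial number of digits, failing with probability at most $\varepsilon$. Here $\tilde\tau$ is a stopping time between the exit times from $W_1$ and $W_2$.*

(b) *Given $D(z',s)$ with $|z'|\ge2$ and $s\le1/4$, produce a random bit whose mean lies between $\mathbb P_{W_2}(D(z',s/2))-\varepsilon$ and $\mathbb P_{W_4}(D(z',s))+\varepsilon$.*

Put $\rho=e^{-A/2}$ and $s=\rho/m^4$, both rounded to powers of two. A *trial* samples $z=\mathbf B_{\tilde\tau}$ and then $A^4$ independent uniform points $z'\in D(z,3\rho)$. It *accepts* $z'$ if

- $|z'|\ge2$ and $e^{A/4}\le|r(z')|\le3\vartheta$, and
- the empirical mean of the bit in Lemma 7(b) is at least $A^{-4}$.

We take $\varepsilon=A^{-5}$ and enough repetitions that, except with probability $O(H^{-2})$, all empirical means are within $A^{-5}$ of the true ones.

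**Lemma 8.** *A trial accepts some point with probability at least $1/5$. Except with probability $O(H^{-2})$, every accepted point $z'$ is **trusted**, meaning that:*

1. *$|f-r|\le e^{-A^7}$ on $D(z',s)$;*
2. *there is a $\Delta\in\mathcal B$ with $z'\in2\Delta$, and an output neuron $u$ such that $g_u$ has slope at least $A^{0.98}$ on $\Delta$ and has a lattice point within $e^{-A/6}$ of $z'$.*

*Proof.* The forms $g_v$ of the output neurons have at most $A^{1.1}$ lattice points in the discs $5\Delta$, for $\Delta\in\mathcal B$. Except with probability $CA^4/m^3$, all the points $z'$ are at distance at least $\rho/m^2$ from these lattice points and from the zeros and poles of $r-r(0)-1$. We assume this, together with the event in Lemma 6(a) and the success of all simulations.

Suppose that

$$|z'|\ge2,\qquad|r(z')|\le3\vartheta,\qquad\mathbb P_{W_4}(D(z',s))\ge A^{-4}/2.\tag{6}$$

These conditions hold for every accepted point. Since $z\notin\mathbb D$, we have $z\in\Delta$ for some $\Delta\in\mathcal B$. By our distance assumption, $D(z',3s)\subset W_4$. By Proposition 3(i), $f$ is holomorphic and bounded by $e^A$ on this disc.

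Let $U$ be the union of $\Omega_*\cap W_4$ with the interior of $D(z',3s)$. By Lemma 6(b), $\mathbb P_U(D(z',s))\ge A^{-4}/3$. Lemma 3(b) gives $G_U\ge A^{-4}/15$ on $D(z',s)$. For large $m$, (4) now yields statement 1.

If $z'$ is accepted, it follows that $|f(z')|\ge e^{A/4}-1$. Some output neuron then has $|\tanh g_u(z')|\ge e^{A/5}$. As $g_u$ is straight with $|g_u'|\ge e^{-S}$, it has a lattice point within $e^{-A/6}$ of $z'$. That point is within $e^{-A/10}$ of $z$, so it is not poor. This proves statement 2.

For the first assertion, suppose in addition that the event in Lemma 6(c) occurs. Then $|r(z)|\ge\vartheta$ and $|f(z)|\ge\vartheta-1$. As above, $z$ is within $e^{-A/6}$ of a clean lattice point $z_*$. By (1), we have $\varrho(z_*)\ne0$ and $|z-z_*|\le\rho$, and

$$|f|\ge e^{A/3}\quad\text{on the annulus }\tfrac32\rho\le|\zeta-z_*|\le2\rho .$$

The path has hit $D(z_*,\rho)$ before leaving $W_2$. There are at most $A^{1.1}$ possible points $z_*$. Hence, except with probability $A^{-0.9}$, we have $\mathbb P_{W_2}(D(z_*,\rho))\ge A^{-2}$.

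By Lemma 3(c), the mean of $G_{W_2}$ over the annulus is then at least $0.4A^{-2}$, while $G_{W_2}\le5H$ there. So $G_{W_2}\ge A^{-2}/5$ on a fraction at least $A^{-2}/(25H)$ of the annulus. Except with exponentially small probability, one of the points $z'$ falls in this set.

Such a point lies in $W_2$, and Lemma 3(d) gives $\mathbb P_{W_2}(D(z',s/2))\ge A^{-3}/5$. Thus (6) holds, and statement 1 gives $|r(z')|\ge e^{A/3}-1$. The point is therefore accepted. ∎

We run up to $H$ trials and keep the first accepted point $z'$. With probability $1-O(H^{-2})$, such a point exists and is trusted. We assume this from now on.

### C. Locating the poles

The algorithm does not know the disc $\Delta$ of Lemma 8. It tries the powers of two $\rho'\in[e^{-S}/2,e^{5H}]$ in increasing order, and stops at the first for which Subsection E returns a neuron. Each attempt is run with a polynomial time limit.

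Call $\rho'$ *admissible* if $\rho'\le\operatorname{rad}\Delta$. We will show that any neuron returned for an admissible radius is correct, and that the largest admissible radius returns one with overwhelming probability.

Fix an admissible $\rho'$ and use the coordinate $\xi=(\zeta-z')/\rho'$, to which all discs and derivatives now refer. For each output neuron $v$, on $50\mathbb D$ the form $g_v$ is $2S$-calm, straight, and bounded by $400R$. These forms have altogether at most $m_1=\lfloor A^{1.02}\rfloor$ lattice points in $20\mathbb D$. Let $\Pi$ be the monic polynomial with simple zeros at these points.

**Lemma 9.** *One can compute $r_1=P_1/Q_1$, with $\deg Q_1\le m_1$, such that $|f-r_1|\le e^{-A^3}$ at all points of $2\mathbb D$ at distance at least $e^{-A^2}$ from the zeros of $\Pi Q_1$.*

*Proof.* Since $\rho'/s\le e^A$, statement 1 of Lemma 8 gives the Taylor coefficients of $f$ in $\xi$, up to order $2A^4$, with errors at most $e^{-A^7+2A^5}$. Let $f_1$ be $f$ plus the polynomial that absorbs these errors. That polynomial is bounded by $e^{-A^6}$ on $50\mathbb D$.

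Find $P_1$ of degree at most $A^4$ and $Q_1\ne0$ of degree at most $m_1$ with

$$Q_1f_1-P_1=O(\xi^{A^4+m_1+1}).$$

Normalize so that the largest coefficient of $Q_1$ has modulus in $[1/2,1]$.

The function $\Pi Q_1f_1$ is holomorphic on $20\mathbb D$. It is bounded by $e^{A^2}$ on $10\mathbb D$, as one sees on a circle of radius in $[10,15]$ at distance at least $1/m_1$ from the zeros of $\Pi$. Its Taylor polynomial of order $A^4+m_1$ is $\Pi P_1$. Hence $|\Pi(Q_1f_1-P_1)|\le e^{-A^4}$ on $2\mathbb D$. At the stated points, $|\Pi Q_1|\ge(e^{-A^2}/C)^{2m_1}\ge e^{-A^{3.1}}$, and the claim follows. ∎

A *probe* for a point $q$ is a point $q'$ with $e^{-A}/2\le|q'-q|\le e^{-A}$ at distance at least $e^{-2A}$ from all zeros of $Q_1$. One can always be found on a small grid. For every zero $q\in\frac32\mathbb D$ of $Q_1$, choose a probe $q'$ and record the pair

$$\Big(q,\ \frac1{(q'-q)\,r_1(q')}\Big),$$

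unless the denominator is smaller than $e^{-A}$ in modulus.

Let $g$ be maximal in $f$, put $\lambda=\lambda_f(g)$, and let $z\in\mathbb D$ be a clean primitive lattice point of $g$. By (1), $f$ has residue $\lambda/g'(z)$ at $z$, and $\Pi$ has no other zero within $e^{-T}$ of $z$. The polynomial $Q_1$ must have a zero within $2e^{-A^2}$ of $z$. Otherwise, integrating $f-r_1$ around the circle of radius $e^{-A^2}$ would contradict Lemma 9. Using (1) and Lemma 9 at the probe, we conclude that

$$\text{some recorded pair is within }e^{-A/2}\text{ of }(z,\ g'(z)/\lambda).\tag{7}$$

### D. List decoding

**Lemma 10.** *Let $\psi$ be holomorphic and bounded by $\exp(A^{0.01})$ on $10\mathbb D$. Suppose we are given at most $A^{1.02}$ pairs. Suppose there are at least $A^{0.9}$ points $z\in\mathbb D$, at mutual distances at least $A^{-2}$, for which $(z,\psi(z))$ is within $e^{-A/2}$ of a given pair. Then one can compute a list of at most $A$ polynomials, one of which is within $\exp(-A^{0.4})$ of $\psi$ on $2\mathbb D$.*

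*Proof.* Find a nonzero polynomial $\Phi(\xi,y)$ vanishing at all the pairs, of degree at most $\lceil A^{0.82}\rceil$ in $\xi$ and at most $t=\lceil A^{0.2}\rceil$ in $y$. It exists because there are more coefficients than pairs. Normalize its largest coefficient to have modulus in $[1/2,1]$.

The function $\Phi(\xi,\psi(\xi))$ is bounded by $\exp(A^{0.83})$ on $10\mathbb D$, and by $e^{-A/3}$ at the points $z$. Lemma 2, applied to $\lceil A^{0.9}\rceil$ of these points, gives

$$|\Phi(\xi,\psi(\xi))|\le\exp(-A^{0.9})\qquad\text{on }2\mathbb D.\tag{8}$$

View $\Phi$ as a polynomial in $y$. Collect the zeros of the following polynomials in $\xi$:

- its leading coefficient;
- a coefficient $\Phi_j(\xi)$ containing the largest coefficient of $\Phi$;
- the discriminant of its square-free part;
- those of $\Phi(\xi,0)$ and $\Phi(\xi,1)$ that are not identically zero.

This gives at most $A^{1.1}$ points. Choose a disc $E\subset\mathbb D$ of radius $A^{-2}$ such that $50E$ contains none of them. On $20E$, the roots $y_i(\xi)$ of $\Phi$ are holomorphic. Each is identically $0$ or $1$, or omits both values.

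On $E$ we have $|\Phi_j|\ge\exp(-A^{0.83})$. The Mahler measure of $\Phi(\xi,\cdot)$ is at least $2^{-t}|\Phi_j(\xi)|$. Therefore (8) gives

$$\prod_i\frac{|\psi-y_i|}{\max\{1,|y_i|\}}\le\exp(-A^{0.9}/2)\qquad\text{on }E.$$

So at every point of $E$, some root satisfies $|\psi-y_i|\le\exp(-A^{0.68})$.

Take $\lceil A^{0.81}\rceil$ points of $E$ at mutual distances at least $A^{-3}$. One root $y_i$ satisfies this inequality at $\lceil A^{0.6}\rceil$ of them. Schottky's theorem [21] states that if a holomorphic function on a disc omits $0$ and $1$, then the values of $1+\log^+|\cdot|$ on the concentric half-disc are comparable up to an absolute constant. Hence $|y_i|\le\exp(CA^{0.01})$ on $10E$. Lemma 2, rescaled to $E$, gives $|\psi-y_i|\le\exp(-A^{0.6})$ on $E$.

List the Taylor polynomials of degree $\lfloor A^{0.5}\rfloor$ of all the roots at the center of $E$. By Cauchy's estimates, that of $y_i$ differs from that of $\psi$ by at most $\exp(-A^{0.55})$ on $2\mathbb D$. The latter differs from $\psi$ there by at most $C\exp(A^{0.01})3^{-A^{0.5}}$. ∎

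Apply this procedure to the recorded pairs. For each listed polynomial, let $\Gamma$ be a primitive. For every two recorded points $q_1,q_2$ with $\Gamma(q_1)\ne\Gamma(q_2)$, and every two values in $\Lambda\cap D(0,400R)$, form the affine function of $\Gamma$ that takes these values at $q_1,q_2$.

On each resulting polynomial, run the algorithm for depth $L-1$, with parameter $2S$ and disc $\mathbb D$. Do so $H$ times, with a time limit. We call the returned forms *candidates*.

Suppose now that $\rho'$ is the largest admissible radius. Let $u$ be as in Lemma 8, and let $g$ be the odd multiple of $g_u$ that is maximal in $f$. Every lattice point of $g_u$ is one of $g$, so

$$|g'(0)|\ge A^{0.97},\qquad|\operatorname{Re}g(0)|\le1.\tag{9}$$

By Lemmas 4 and 5, $g$ has at least $A^{0.9}$ clean primitive lattice points in $\mathbb D$. They are at least $A^{-2}$ apart. By (7), Lemma 10 applies to $\psi=g'/\lambda$.

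For the correct choice of two points and values, we have $|\Gamma(q_1)-\Gamma(q_2)|\ge2^{-H}$, and the resulting polynomial is within $\exp(-A^{0.3})$ of $g$ on $\mathbb D$. By our choice of $A$ and the induction hypothesis, $g$ is a candidate except with probability $3^{-H}$.

### E. Testing a candidate

Let $\rho'$ again be any admissible radius. Discard a candidate $g$ unless all of the following can be verified:

- $g\in\mathcal F_{L-1}$ has complexity at most $H$;
- $|\operatorname{Re}g(0)|\le2$ and $|g'(0)|\ge A^{0.95}$;
- on $10\mathbb D$, the form $g$ is $4S$-calm, straight, and bounded by $500R$.

The form $g$ in (9) satisfies these conditions with a margin, and it is not discarded (Appendix C).

For a remaining candidate and each odd $j\le500R$, consider the $\lfloor jA^{0.9}\rfloor$ points of $\Lambda$ nearest to $jg(0)$. By straightness, they are values of $jg$ at points $z\in\mathbb D$. By Lemma 5, at least $jA^{0.89}$ of these $z$ are primitive for $jg$. At each primitive $z$, choose a probe $q'$ and compute

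$$\big(jg(q')-jg(z)\big)\,r_1(q').$$

Lemma 4 applies to $f$ and $jg$, whether or not $g$ occurs in $f$. It shows that at most $T(500jR)^{2/3}\le jA^{0.7}$ of the points $z$ are not clean. At the clean ones, (1) and Lemmas 5 and 9 show that the computed number is within $e^{-A/2}$ of $\varrho_f(jg)$. Hence so is the median of the real parts.

Since $\varrho_f(jg)$ is zero or has modulus at least $e^{-T}$, we can decide for each $j$ whether it vanishes. Moreover, $\lambda_f(jg)\ne0$ forces $|jg|\le400R$ on $\mathbb D$, and thus $j\le400R$. It follows that the largest $j$ with $\varrho_f(jg)\ne0$ is the largest odd $j$ with $\lambda_f(jg)\ne0$, and that the two numbers agree for this $j$.

If such a $j$ exists, we round the median to $2^{-H}\mathbb Z$ and return the neuron $\tanh(jg)$ with its exact coefficient. Otherwise we reject the candidate. The returned neuron is always correct, and the candidate in (9) is not rejected. This completes the round.

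### F. Proof of Proposition 2

Subtract the returned term from $f$. The remaining form is $H$-calm on the original disc and has one output neuron fewer. Its Taylor coefficients are obtained by subtracting those of a known calm form. After at most $H$ rounds an affine form remains, and we recover it by rounding.

Each round fails with probability $O(H^{-2})$. It performs polynomially many operations and recursive calls, each of polynomial cost. ∎

## VII. Proofs of Theorems 1 and 2

Let $\epsilon$ be the largest power of two not exceeding $2^{-B}/(4M)$, and substitute $x_i=\epsilon^ix$ for $i=1,\dots,d$. The vector $(\omega_i)$ of weights from the inputs to a neuron is replaced by $\sum_i\omega_i\epsilon^i$. This map is odd and injective on the allowed weight vectors, and it can be inverted by reading off digits. We thus obtain a regular one-input network from which the original one can be recovered. Let $f$ be its form.

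Take $H$ to be a sufficiently large power of $N$, so that $f$ has complexity at most $H$. We have $|g_v(0)|\le M(n+1)$, and $|\tanh'|\le2$ on the strip $|\operatorname{Im}t|\le1/2$. Induction on depth therefore gives

$$|g_v(x)-g_v(0)|\le(2M(n+1))^L|x|\le\tfrac12\qquad\text{for }|x|\le2^{-H}.$$

So $f$ is $H$-calm on $D(0,2^{-H})$.

As sampling points, take the images under the substitution of $K$ equally spaced points of $[0,2^{-H}/10]$, where $K$ is a sufficiently large power of $H$. Choose $k$ so that $N^k\ge2K^2$.

Consider two networks that are not isomorphic up to sign changes. The difference of their forms is nonzero and is $3H$-calm on $D(0,2^{-H}/5)$. If it is constant, its modulus is at least $2^{-B}$. Otherwise, Proposition 1 shows that its maximum on this disc is at least $e^{-\operatorname{poly}(H)}$. If it were smaller than $10\exp(-N^k)$ at all sampling points, Lemma 2 would bound it there by $e^{-K}$. For large $K$ this is a contradiction, which proves Theorem 2.

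For Theorem 1, Lemma 2 turns the given samples into a polynomial within $e^{-K}$ of $f$ on $D(0,2^{-H}/5)$. By Proposition 2, applied with parameter $3H$, we recover $f$ with probability at least $2/3$.

We then check that the result encodes a network in $\mathscr N(L,d,n,B,M)$. We evaluate that network at the sampling points with error at most $\exp(-N^k)$, and check that it agrees with the data to within $2\exp(-N^k)$. The true network passes this test, and by Theorem 2 no other does. Repeating until the test is passed gives the required algorithm. ∎

## Appendix: proofs of auxiliary results

### A. Proofs of the lemmas in Section III

*Proof of Lemma 1.* By Jensen's formula, the set $Z$ of zeros of $h$ in $1.9\mathbb D$ has at most $CT$ elements, counted with multiplicity. Divide $h$ by the corresponding Blaschke product for that disc, obtaining $h_1$. The function $T-\log|h_1|$ is nonnegative and harmonic, and is at most $2T$ somewhere in $\mathbb D$. By Harnack's inequality, it and its gradient are at most $CT$ on $\frac32\mathbb D$. There, each Blaschke factor has modulus at least $\delta/4$ and logarithmic derivative at most $C/\delta$. This proves (a), and shows that $|h'/h|\le CT/\delta$.

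For (b), center the exceptional discs at the points of $Z$, and cover the rest by discs of radius $c\delta/T$. Each dyadic range of $\delta$ requires at most $CT^3$ discs. For several functions, use the union of their sets $Z$. ∎

*Proof of Lemma 2.* Each Lagrange basis polynomial is bounded by $(3/\delta)^K$ on $2\mathbb D$, which gives the first term. Hermite's integral formula on the circle of radius $10$ bounds the error of exact interpolation by $\frac{10}8M_0(3/9)^K$. ∎

*Proof of Lemma 3.* Part (a) is monotonicity of the Green function. Let $\sigma$ be the first time the path hits $\Delta$ or leaves $U$.

For $\zeta\in\Delta$, the strong Markov property expresses $G_U(\zeta)$ as the expectation of the two-variable Green function $G_U(\mathbf B_\sigma,\zeta)$. In the situation of (b), the Green function of the interior of $2\Delta$ is at least $\log\frac54>\frac15$ on $\Delta\times\Delta$. This gives (b). For $\zeta=z$, the bound $G_U(w,z)\le\log(2e^h/|w-z|)$ gives the first part of (d). The second part follows by optional stopping of $\log|\mathbf B_t-z|$ in the annulus $s<|\zeta-z|<3e^h$.

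For (c), we have

$$G_U(\zeta)\ge G_{U\setminus\Delta}(\zeta)=\mathbb E\log|\mathbf B_\sigma-\zeta|-\log|\zeta|$$

outside a polar set [18]. Average over $\partial(t\Delta)$ and use $\mathbb E\log|\mathbf B_\sigma-z|=\log|z|$. The result is $\mathbb E\log^+(ts/|\mathbf B_\sigma-z|)\ge\mathbb P_U(\Delta)\log t$. ∎

### B. Proof of Lemma 7

Let $Z$ consist of the point $1$, the zeros and poles of $r-r(0)-1$, and, in case (b), the point $z'$. Then $|Z|\le2m+2$. By standard root bounds, the moduli of its points lie between $e^{-\kappa_0}$ and $e^{\kappa_0}$, where $\kappa_0\ge5H$ is polynomial in the input length. Define

$$x_0=0,\qquad x_{j+1}=x_j+\frac{\operatorname{dist}(x_j,Z)}{1000m}\,e^{i\theta_j},$$

with independent uniform angles $\theta_j$. This is $\mathbf B$ observed at successive exit times from discs. Within each disc, $r-r(0)-1$ and the distance to any point of $Z$ change by at most one percent. Note also that $|r(0)|+1$ is negligible compared with $\vartheta$.

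Let $t=1$ in case (a) and $t=2$ in case (b). Stop when $|r(x_j)|\ge1.5t\vartheta$ or $|x_j|\ge1.5te^{4H}$. This happens between the exit times from $W_t$ and $W_{2t}$. In case (b), also stop as soon as $|x_j-z'|\le0.75s$, and return $1$ exactly in that event. The stated bounds follow, and they tolerate a one percent error in each comparison.

For $q\in Z$, the process $\log|x_j-q|$ is a martingale. By optional stopping, the walk comes within $e^{-\kappa}$ of $Z$ with probability at most $Cm\kappa_0/\kappa$, for $\kappa\ge2\kappa_0$. Until then, all these martingales are $O(\kappa)$. Each step adds variance at least $c/m^2$ to the martingale of the nearest $q$. So the expected number of steps until the walk stops or comes this close to $Z$ is at most $Cm^3\kappa^2$.

Choosing $\kappa$ and a time limit that are polynomial in the input length and $1/\varepsilon$ makes the failure probability at most $\varepsilon$. Each step is 2-Lipschitz in $x_j$, so polynomially many digits suffice throughout. ∎

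### C. Numerical subroutines

All computed data are Gaussian rationals of polynomial length. We use the standard polynomial-time algorithms for linear systems, greatest common divisors, discriminants, approximation of polynomial roots, and deciding polynomial inequalities in a fixed number of real variables [22]. The Taylor coefficients of a simple root $y_i(\xi)$ in Lemma 10 follow from its value by implicit differentiation of the square-free part.

In evaluating an $S$-calm form, errors are amplified by at most $e^{O(LS)}$. It can therefore be evaluated to polynomially many digits in polynomial time, and the same holds for its Taylor coefficients, by discretizing Cauchy's formula. On any smaller concentric disc of fixed ratio, a Taylor polynomial of polynomial degree approximates it to that accuracy. In particular, the lattice points in Section VI-E can be computed by root finding. Forms are put in reduced form by identifying equal neurons, up to sign, in order of increasing depth.

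To verify calmness in Section VI-E, process the neurons of the candidate in order of increasing depth, on discs shrinking from $50\mathbb D$ to $20\mathbb D$. When the neurons of $g_v$ have been verified, replace $g_v$ by a Taylor polynomial and test $|g_v|\le3S$. Then do the same for $\sinh g_v$ and $\cosh g_v$, and test $|\sinh g_v|\le e^{3S}|\cosh g_v|$. With approximation errors below $e^{-20S}$, every form that is $2S$-calm on $50\mathbb D$ passes, and every form that passes satisfies the bounds for $4S$-calmness.

The remaining conditions are tested in the same way. There is a margin for straightness as well. By the Schwarz lemma, a function that is straight on $50\mathbb D$ satisfies the defining inequality on $10\mathbb D$ with $1/25$ in place of $1/10$.
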